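\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\newtheorem{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\newtheorem{case}{Case}

\title{Bounding Fano Complexity-One $T$-Varieties via Sylvester Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilten, Mishna, and Trainor proved that a given base polytope supports finitely many Fano divisorial polytopes up to equivalence, and conjectured that in the non-toric case it is enough to fix the dimension. We prove this conjecture with explicit bounds, and show that the number of classes is triply exponential in the dimension. We also determine the largest number of functions in a normalized Fano divisorial polytope of any dimension. In dimensions $2,3,4,5,\ldots$ it is $4,8,24,168,\ldots$, and from dimension four onwards it is attained by a single class. This disproves a second conjecture of the same authors. Our results extend to log terminal Fano varieties of arbitrary Gorenstein index.
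\end{abstract}
\maketitle

\section{Introduction}
There are finitely many Gorenstein Fano toric varieties in each dimension \cite{Hen,LZ}, and their largest anticanonical degree is known \cite{AKN,BKN}. The answer involves the Sylvester numbers $2,3,7,43,\ldots$. In this article we show that the same numbers govern Fano \emph{complexity-one $T$-varieties}, that is, normal Fano varieties on which a torus $T$ of one dimension less acts effectively.

The role of polytopes is taken here by the following objects. Throughout, $M$ is a lattice of rank $d\geq1$ and $N$ is its dual.

\begin{defn}[{\cite[Definition 1.1]{IMT}}]
A \emph{combinatorial divisorial polytope} (CDP) is a tuple $\Psi=(\Psi_1,\ldots,\Psi_n)$ of concave piecewise-affine functions on a $d$-dimensional lattice polytope $\Box\subset M_\RR$, whose graphs have integral vertices and whose sum is positive on the interior $\Box^\circ$. It has \emph{base} $\Box$ and \emph{dimension} $d+1$.
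\end{defn}

Canonical Gorenstein Fano complexity-one $T$-varieties are encoded by the \emph{Fano} CDPs \cite{IS11,IS17}. We recall this notion in \S\ref{sec:CDP}, together with those of equivalent, toric, and normalized CDPs. The first main theorem of Ilten, Mishna, and Trainor \cite{IMT} states that each base supports only finitely many classes of Fano CDPs. They also show that a normalized Fano CDP has at most four functions in dimension two and at most eight in dimension three, and they make two conjectures.

\begin{conj}[{\cite[Conjecture 1.2]{IMT}}]\label{conj:finite}
The non-toric Fano CDPs of a given dimension fall into finitely many equivalence classes.
\end{conj}

\begin{conj}[{\cite[Conjecture 6.6]{IMT}}]\label{conj:functions}
The number of functions in a normalized Fano CDP of dimension $d+1$ does not exceed $2^{d+1}$.
\end{conj}

\subsection{Main results}
We settle both conjectures. We work with \emph{$\iota$-Fano CDPs} (Definition~\ref{def:fano}), which describe log terminal Fano varieties whose Gorenstein index divides a given positive integer $\iota$. The Fano CDPs above are the case $\iota=1$. For a positive integer $q$, set
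\[
t_1(q)=q,\qquad t_{k+1}(q)=t_k(q)\bigl(t_k(q)+1\bigr).
\]
We abbreviate $t_k=t_k(\iota)$ and $s_k=t_k+1$. For $\iota=1$ the $s_k$ are the Sylvester numbers.

\begin{mainthm}[Theorems \ref{thm:volume} and \ref{thm:count}]\label{main:finite}
Let $V=(2\iota+1)^{2^{d+3}}$. The base of every non-toric $\iota$-Fano CDP of dimension $d+1$ satisfies $d!\vol(\iota\Box)\leq V$. The number $F(d,\iota)$ of equivalence classes of such CDPs satisfies
\[
2^{\sqrt{t_d}}\leq F(d,\iota)\leq 2^{V^2}.
\]
\end{mainthm}
\noindent In particular, Conjecture~\ref{conj:finite} is true. For $d\geq2$ we have $t_d\geq(2\iota)^{2^{d-2}}$, and hence
\[
2^{d-3}\log_2(2\iota)\leq\log_2\log_2F(d,\iota)\leq2^{d+4}\log_2(2\iota+1).
\]
This determines $\log\log F(d,\iota)$ up to an absolute constant factor. In the Gorenstein case it gives
\[
F(d,1)=2^{2^{2^{d+O(1)}}}.
\]
The volume bound must likewise be doubly exponential in $d$, although we do not determine its best possible value. For the number of functions we obtain the exact answer.

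\begin{mainthm}[Theorems \ref{thm:functions} and \ref{thm:unique}]\label{main:functions}
The largest number of functions in a normalized $\iota$-Fano CDP of dimension $d+1$ is $4t_d$. Unless $\iota=1$ and $d\leq2$, exactly one equivalence class attains it.
\end{mainthm}
\noindent For $\iota=1$ this compares with Conjecture~\ref{conj:functions} as follows.
\[
\begin{array}{l|ccccc}
\text{dimension }d+1&2&3&4&5&6\\ \hline
\text{conjectured bound }2^{d+1}&4&8&16&32&64\\
\text{maximum }4t_d&4&8&24&168&7224
\end{array}
\]
Thus the conjecture fails in every dimension at least four.

\subsection{Geometric interpretations of the main results}
Let $X$ be a log terminal Fano complexity-one $T$-variety over an algebraically closed field of characteristic zero. Assume that $\dim X=d+1$ and that $\iota K_X$ is Cartier. Let $\pi:\widetilde X\to\PP^1$ be the morphism from the normalized graph of the rational quotient map. By the dictionary in Remark~\ref{rem:geometry}, our theorems have the following consequences.

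\begin{cor}
The non-toric varieties $X$ as above, together with their torus actions, form at most $2^{V^2}$ families.
\end{cor}

\begin{cor}
At most $4t_d$ fibers of $\pi$ are reducible or non-reduced. This is sharp for all $d$ and $\iota$.
\end{cor}

Birkar's theorem \cite{Bir} shows that the varieties $X$ form a bounded family, so the qualitative boundedness behind Conjecture~\ref{conj:finite} is known. It gives no explicit constants, and we do not use it. What is new in Main Theorem~\ref{main:finite} is the explicit bounds and the rate of growth.

Effective results have been obtained through Cox rings when the dimension or the Picard number is restricted. H\"attig, Hausen, and Springer \cite{HHS23} give bounds and a classification algorithm for $1/k$-log canonical del Pezzo surfaces with a torus action, and we claim no novelty for surfaces. For Picard number one, there are bounds in terms of the dimension and the Picard index \cite{HHS11,Her}, and classifications of terminal and of Gorenstein threefolds \cite{BHHN,BH}. The sequences $t_k(q)$ appear in sharp results on toric varieties by Ambro \cite{Amb} and B\"auerle \cite{Bau}.

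\subsection{Outline of the article}
In \S\ref{sec:CDP} we introduce $\iota$-Fano CDPs and construct the examples which give all our lower bounds. The estimates we need from the geometry of numbers are collected in \S\ref{sec:wide}. Main Theorem~\ref{main:functions} is proved in \S\ref{sec:functions}. In \S\ref{sec:finite} we bound the base and deduce Main Theorem~\ref{main:finite}.

\section{Fano CDPs of Arbitrary Index}\label{sec:CDP}
\subsection{Fano Divisorial Polytopes}
A \emph{piece} of a concave piecewise-affine function is an affine function which agrees with it on a non-empty open set. The function is the minimum of its pieces.

\begin{defn}\label{def:fano}
An \emph{$\iota$-Fano CDP} $\Psi$ of dimension $d+1$ consists of a polytope $\Box\subset M_\RR$ with $0\in\Box^\circ$ and concave piecewise-affine functions $g_1,\ldots,g_n:\Box\to\RR$, $n\geq1$, such that, with
\[
\Phi=2+\sum_{i=1}^n(g_i-1),
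\]
the following hold:
\begin{enumerate}
\item[(F1)] the vertices of the graph of each $g_i$ lie in $\frac1\iota(M\times\ZZ)$;
\item[(F2)] each piece of each $g_i$ is $(1+\langle\cdot,v\rangle)/\mu$ for a primitive vector $(v,\mu)\in N\times\ZZ$ with $\mu>0$;
\item[(F3)] $\Phi>0$ on $\Box^\circ$;
\item[(F4)] each facet of $\Box$ on which $\Phi\not\equiv0$ lies in a hyperplane $\langle\cdot,\rho\rangle=-1$ with $\rho\in N$ primitive.
\end{enumerate}
We write $R$ for the set of vectors $\rho$ occurring in (F4).
\end{defn}

By (F1), $\iota\Box$ is a lattice polytope. For $\iota=1$ we recover \cite[Definition 2.3]{IMT}. Our $g_i$ are the translated functions $\Psi_i'=\Psi_i+a_i+1$ used there, where $\sum a_i=-2$, and $\Phi=\sum\Psi_i$.

\begin{rem}\label{rem:geometry}
Let $X$ be as in the introduction. Take the divisorial polytope \cite{IS11} of $(X,-\iota K_X)$ with its canonical linearization, and scale it by $1/\iota$. Then (F1) and (F3) hold by the definition of a divisorial polytope. After translating the functions by integers, (F2) and (F4) express the formula for $K_X$ from \cite{PS}. If $\rho$ is the primitive inner normal of any facet, then $-\min_\Box\langle\cdot,\rho\rangle$ is the log discrepancy of the corresponding horizontal divisor on the toroidal variety $\widetilde X$. So log terminality amounts to $0\in\Box^\circ$.

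Conversely, an $\iota$-Fano CDP and $n$ distinct points of $\PP^1$ determine such an $X$. The pieces of $g_i$ correspond to the components of the fiber of $\pi$ over the $i$th point, and the numbers $\mu$ are their multiplicities. Compare \cite[Theorem 3.5]{IS17} for $\iota=1$. This dictionary is not used in the proofs below.
\end{rem}

We call $g_i$ \emph{integral} if all its pieces have $\mu=1$, and we denote the number of non-integral functions by $n_0$. If $\mu_i$ is the largest $\mu$ occurring for $g_i$, then $g_i(0)=1/\mu_i$. Therefore
\begin{equation}\label{eq:origin}
0<\Phi(0)=2-\sum_i\Bigl(1-\frac1{\mu_i}\Bigr)\leq2-\frac{n_0}2.
\end{equation}

Any choice of one piece $\ell_i$ of each $g_i$ yields an affine function $\ell=2+\sum(\ell_i-1)$, which we call a \emph{majorant}. The function $\Phi$ is the minimum of the majorants, and each of them satisfies $0<\ell(0)\leq2$. If $\Phi$ vanishes on a facet of $\Box$, then so does some majorant. Hence
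\begin{equation}\label{eq:base}
\Box=\{u\in M_\RR\mid \langle u,\rho\rangle\geq-1\text{ for all }\rho\in R,\ \ \ell(u)\geq0\text{ for all majorants }\ell\}.
\end{equation}
For a convex combination $c=\sum_a\lambda_ap_a$ of points of $\Box$, we will repeatedly use the identity
\begin{equation}\label{eq:defect}
\ell(c)=\sum_a\lambda_a\Phi(p_a)+\sum_i\delta_i,\qquad\text{where }\delta_i=\sum_a\lambda_a(\ell_i-g_i)(p_a).
\end{equation}
Every term in these sums is non-negative.

\subsection{Equivalence and Normalization}
Two $\iota$-Fano CDPs are \emph{equivalent} if they are related by the following operations: inserting or deleting the constant function $1$; permuting the functions; applying an automorphism of $M$; and \emph{shearing}, which replaces each $g_i$ by $g_i+\langle\cdot,v_i\rangle$ for vectors $v_i\in N$ with sum zero.

Translations are also allowed in \cite{IMT}, but they give no further identifications. Indeed, suppose that moving the origin to $p$ and subtracting from the $g_i$ integers $k_i$ with sum zero preserves (F2) and (F4). Then $\langle p,v\rangle=\mu k_i$ for all pieces of $g_i$, and $\langle p,\rho\rangle=0$ for $\rho\in R$. By \eqref{eq:base} we get $\Box+p=\Box$, so $p=0$ and all $k_i=0$.

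We call $\Psi$ \emph{toric} if it is equivalent to a CDP with at most two functions, and \emph{normalized} if no $g_i$ has the form $1+\langle\cdot,v\rangle$ with $v\in N$. If $n\geq2$, a function of this form can be sheared to $1$ and deleted. The number of functions not of this form is invariant under equivalence. So the non-toric classes are exactly those having a normalized representative with $n\geq3$.

\subsection{Sylvester CDPs}
Induction on $k$ gives
\begin{equation}\label{eq:sylvester}
t_k=\iota s_1\cdots s_{k-1},\qquad \frac1{s_1}+\dots+\frac1{s_{k-1}}+\frac1{t_k}=\frac1\iota.
\end{equation}
In particular $\iota,s_1,s_2,\ldots$ are pairwise coprime. For $\iota=1$, the base in the next example is dual to a simplex of Zaks, Perles, and Wills \cite{ZPW}, see \cite{AKN}.

\begin{ex}\label{ex:sylvester}
Let $M=\ZZ^d$ with standard basis $e_1,\ldots,e_d$, and let
\[
\Box_d=\Bigl\{u\in\RR^d\ \Big|\ u_1,\ldots,u_{d-1}\geq-1,\quad |u_d|+\sum_{j<d}\frac{u_j}{s_j}\leq\frac1{t_d}\Bigr\}.
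\]
Set $c=(-1,\ldots,-1,0)$. By \eqref{eq:sylvester}, the hyperplane $u_d=0$ meets $\Box_d$ in the simplex with vertices $c$ and $c+s_je_j/\iota$, $j<d$. It cuts $\Box_d$ into two pyramids over this simplex, with apexes $c\pm e_d/\iota$. All these points lie in $\frac1\iota M$, and $d!\vol(\iota\Box_d)=2t_d/\iota$.

Given a partition $4t_d=k_1+\dots+k_n$ into positive integers, define
\begin{align*}
g_i&=1-k_i\max\{0,u_d\}\qquad(i<n),\\
g_n&=1-k_n\max\{0,u_d\}+2t_du_d-\sum_{j<d}\frac{2t_d}{s_j}u_j.
\end{align*}
Each function has integral slopes, and its regions of linearity are the two pyramids. This gives (F1) and (F2). Moreover,
\begin{equation}\label{eq:example}
\Phi=2-2t_d\Bigl(|u_d|+\sum_{j<d}\frac{u_j}{s_j}\Bigr),
\end{equation}
which gives (F3) and (F4). We thus have a normalized $\iota$-Fano CDP. The difference of the two slopes of $g_i$ has lattice length $k_i$, so distinct partitions give inequivalent CDPs. The partition $1+\dots+1$ gives a CDP with $4t_d$ functions, which we call the \emph{Sylvester CDP}.
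\end{ex}

For $\iota=1$ and $d=3$, the Sylvester CDP has $24$ functions on the tetrahedron with vertices $(1,-1,0)$, $(-1,2,0)$, and $(-1,-1,\pm1)$. The corresponding fourfolds are the hypersurfaces $x_0x_1=f(x_2,x_3)$ in $\PP(12,12,1,1,6,4)$, with $f$ a squarefree form of degree $24$.

\section{Wide Polytopes}\label{sec:wide}
In this section $\Lambda$ is any lattice, and $B\subset\Lambda_\RR$ is a polytope with the origin in its interior. Its dual is $B^*=\{y\mid\langle x,y\rangle\geq-1\text{ for all }x\in B\}$.

\begin{defn}
Let $q$ be a positive integer. We say that $B$ is \emph{$q$-wide} if every non-zero $w\in\Lambda^*$ takes a value at most $-1/q$ on $B$. Equivalently, $\theta B^*$ contains no non-zero lattice point for $0<\theta<1/q$.
\end{defn}

The next lemma is a version of the sharp form of Hensley's lemma \cite{Hen}, due to Averkov, Kr\"umpelmann, and Nill \cite{Ave,AKN} for $q=1$ and to Ambro \cite{Amb} in general. We include the proof for convenience. Its second half follows Soundararajan \cite{Sou}.

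\begin{lemma}\label{lemma:hensley}
Let $B$ be $q$-wide, and let $\sum_j\beta_jy_j=0$ be a convex combination of points of $B^*$ with all $\beta_j>0$. Suppose that $y_1,\ldots,y_r$ are linearly independent lattice points, where $r\geq0$. Then
\[
1-\beta_1-\dots-\beta_r\geq\frac q{t_{r+1}(q)}.
\]
If equality holds, then after reordering $\beta_j=q/(t_j(q)+1)$ for $1\leq j\leq r$.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Assume $\beta_1\geq\dots\geq\beta_r$, and set $x_j=\beta_j/q$ and $\eta=1-\beta_1-\dots-\beta_r$. Linear independence gives $\eta>0$.

We claim that $x_1\cdots x_r\leq\eta$. For $b\in\RR^r$ write $\sigma=\sum b_j$. The linear forms $b_j-\beta_j\sigma$ have determinant $\eta$. If the claim fails, Minkowski's theorem yields a non-zero $b\in\ZZ^r$ with $|b_j-\beta_j\sigma|<\beta_j/q$ for all $j$, and we may assume $\sigma\geq0$. Choose $0<\theta<1/q$ such that $b_j\leq(\sigma+\theta)\beta_j$ for $1\leq j\leq r$, and set $b_j=0$ for the other indices. Then
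\[
-\sum_jb_jy_j=\sum_j\bigl((\sigma+\theta)\beta_j-b_j\bigr)y_j
\]
is a non-zero lattice point of $\theta B^*$. This contradiction proves the claim.

Set $z_j=1/(t_j(q)+1)$ and $D_k=\sum_{j=1}^k(z_j-x_j)$. As in \eqref{eq:sylvester},
\[
z_1\cdots z_k=\frac q{t_{k+1}(q)}=1-q(z_1+\dots+z_k).
\]
By induction $D_k\geq0$ for $k<r$. It suffices to show that $D_r\leq0$ implies $x_j=z_j$ for all $j$. If $D_r\leq0$, then $x_1\cdots x_r\leq\eta\leq z_1\cdots z_r$, so
\[
0\leq\sum_{j=1}^r\log\frac{z_j}{x_j}\leq\sum_{j=1}^r\frac{z_j-x_j}{x_j}=\sum_{k=1}^{r-1}D_k\Bigl(\frac1{x_k}-\frac1{x_{k+1}}\Bigr)+\frac{D_r}{x_r}\leq0.
\]
Equality in the second inequality forces $x_j=z_j$.
\end{proof}

\begin{cor}[{cf. \cite{AKN}}]\label{cor:simplex}
Let $S$ be a lattice simplex of dimension $k\geq1$ whose only interior lattice point is $0$. Any two barycentric coordinates of $0$ have sum at least $1/t_k(1)$. If $k\geq2$, any three have sum at least $1/t_{k-1}(1)$.
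\end{cor}
\begin{proof}
The polytope $S^*$ is $1$-wide. Apply Lemma~\ref{lemma:hensley} with $y_1,\ldots,y_r$ the remaining vertices.
\end{proof}

The following volume estimate suffices for us. For optimal bounds of this kind, see \cite{BKN,Zou}.

\begin{lemma}\label{lemma:volume}
If $B$ is $q$-wide of dimension $m$ and $B^*$ is a lattice polytope, then
\[
\vol(B)\leq\Bigl(\frac{m+1}q\Bigr)^m\,t_1(q)\cdots t_m(q).
\]
\end{lemma}
\begin{proof}
It is enough to find linearly independent lattice vectors $\nu_1,\ldots,\nu_m$ such that the values of $\nu_k$ on $B$ lie in an interval of length $(m+1)t_k(q)/q$. Suppose that $\nu_1,\ldots,\nu_{k-1}$ have been found, and let $U$ be their span. Take a vertex $y_0\notin U$ of $B^*$. By Carath\'eodory's theorem, $-y_0$ is a positive combination of linearly independent vertices of $B^*$. This gives a convex combination $\sum\beta_jy_j=0$ with at most $m+1$ terms.

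The $y_j$ lying in $U$ are linearly independent, so there are at most $k-1$ of them. By Lemma~\ref{lemma:hensley}, some $y_j\notin U$ has $\beta_j\geq q/((m+1)t_k(q))$. The identity $\sum_h\beta_h(1+\langle x,y_h\rangle)=1$ shows that $0\leq1+\langle x,y_j\rangle\leq1/\beta_j$ for $x\in B$. We take $\nu_k=y_j$.
\end{proof}

\section{Sharp Bound on Number of Functions}\label{sec:functions}
\subsection{Overview}
Throughout this section $\Psi$ is a normalized $\iota$-Fano CDP of dimension $d+1$. Each bend of an integral function makes $\Phi$ more concave, and \eqref{eq:defect} turns many bends into a large value of $\Phi$. We filter $M_\RR$ by subspaces (Lemma~\ref{lemma:flag}) so that the functions which first bend on one subspace force a large value on the preceding one. There $\Phi$ is controlled by Lemma~\ref{lemma:majorant}. Summing over the filtration gives $n\leq4(t_1+\dots+t_d)$. A closer look at the last step then removes the lower order terms.

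\subsection{Preliminaries}
We begin with two numerical facts. By induction on $e\geq1$,
\begin{equation}\label{eq:sum}
t_1+\dots+t_e\leq\tfrac12t_{e+1},\quad\text{with equality only if $\iota=1$ and $e\leq2$.}
\end{equation}
For $e\geq0$ and $k\geq1$, comparing $t_{e+k}/t_{e+1}=s_{e+1}\cdots s_{e+k-1}$ with $t_k(1)=\prod_{j<k}(t_j(1)+1)$ factor by factor gives
\begin{equation}\label{eq:product}
t_k(1)\,t_{e+1}\leq t_{e+k},\qquad\text{and}\qquad t_k(1)\,t_{e+1}\leq\tfrac23t_{e+k}\ \text{ if $k\geq2$ and $t_{e+1}\geq2$.}
\end{equation}
Rational subspaces of $M_\RR$ and their quotients will carry the lattices induced by $M$.

\begin{lemma}\label{lemma:majorant}
Let $L$ be a rational subspace of dimension $e\geq1$ such that $\Box\cap L$ is $\iota$-wide.
\begin{enumerate}
\item If $c\in\Box\cap L$ and $\Phi(c)>2t_e/\iota$, then $\ell(c)\leq\ell(0)t_{e+1}/\iota$ for every majorant $\ell$.
\item If equality holds in {\rm(1)}, there are $\rho_1,\ldots,\rho_e\in R$, linearly independent on $L$, such that the functions $x_j=1+\langle\cdot,\rho_j\rangle$ vanish at $c$ and
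\[
\sum_{j=1}^e\frac{x_j}{s_j}+\frac{\ell}{\ell(0)t_{e+1}}=\frac1\iota\qquad\text{on }L.
\]
\item We have $\Phi\leq2t_{e+1}/\iota$ on all of $\Box\cap L$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:base}, the polytope $B=\Box\cap L$ is cut out in $L$ by inequalities $1+\langle\cdot,y\rangle\geq0$ of two kinds. In the first kind, $y$ is the restriction of some $\rho\in R$, and so is a lattice point. In the second kind, $1+\langle\cdot,y\rangle=\ell'/\ell'(0)$ for a majorant $\ell'$, so this function is at least $\Phi/2$ on $B$. Since $B$ is bounded, the vectors $y$ positively span the dual of $L$.

Write $\ell/\ell(0)=1+\langle\cdot,y_0\rangle$ on $L$. Express $-y_0$ as a positive combination of linearly independent vectors $y_1,\ldots,y_k$ as above, where $y_1,\ldots,y_r$ are of the first kind and the others of the second. This gives a convex combination $\sum_{j=0}^k\beta_jy_j=0$. The functions $f_j=1+\langle\cdot,y_j\rangle$ are non-negative on $B$ and satisfy $\sum\beta_jf_j=1$. By Lemma~\ref{lemma:hensley},
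\[
\gamma:=\beta_0+\sum_{j>r}\beta_j\geq\iota/t_{r+1}.
\]
If $r<k$, then $r\leq e-1$, and for $j>r$ we have $f_j(c)>t_e/\iota\geq1/\gamma$. It follows that $f_0(c)<1/\gamma\leq t_e/\iota$. If $r=k$, then $f_0(c)\leq1/\gamma\leq t_{r+1}/\iota\leq t_{e+1}/\iota$. This proves (1).

Equality requires $r=k=e$, the vanishing of $f_1,\ldots,f_e$ at $c$, and equality in Lemma~\ref{lemma:hensley}. This proves (2). Finally, (3) follows from (1) because $\Phi\leq\ell$ and $\ell(0)\leq2$.
\end{proof}

For an integral function $g_i$, let $W_i\subset M_\RR$ be the subspace on which all its pieces agree. It is a proper subspace because $\Psi$ is normalized. The polytope $\Box\cap W_i$ is the intersection of all regions of linearity of $g_i$. It therefore lies under a face of the graph, and its vertices belong to $\frac1\iota M$.

\begin{defn}
A \emph{simplicial flag} in a subspace $W$ is a chain of rational subspaces $0=L_0\subsetneq\dots\subsetneq L_m=W$ such that, for each $j\geq1$, the image of $\iota\Box\cap L_j$ in $L_j/L_{j-1}$ contains a full-dimensional lattice simplex $S_j$ whose only interior lattice point is $0$.
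\end{defn}
\noindent These flags take the place of the decomposition of minimal canonical polytopes into simplices used in \cite{BKN}, which is unavailable because $\Box$ may have many interior lattice points.

\begin{lemma}\label{lemma:flag}
If $W\neq0$ and $\Box\cap W$ has vertices in $\frac1\iota M$, then $W$ has a simplicial flag. For every simplicial flag, the polytopes $\Box\cap L_j$ are $\iota$-wide.
\end{lemma}
\begin{proof}
Suppose that $L_{j-1}\neq W$ has been constructed. The image of $\iota\Box\cap W$ in $W/L_{j-1}$ is a lattice polytope with $0$ in its interior. So it contains a lattice simplex of positive dimension with $0$ in its relative interior. Let $S_j$ be such a simplex with as few lattice points as possible. If its relative interior contained a lattice point $p\neq0$, the stellar subdivision at $p$ would contain a smaller such simplex. We may thus take $L_j$ to be the preimage of the span of $S_j$.

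Let $w$ be a non-zero integral linear form on $L_j$, and let $h$ be minimal with $w|_{L_h}\neq0$. Then $w$ descends to $L_h/L_{h-1}$ and is at most $-1$ at some vertex of $S_h$. This proves the second claim.
\end{proof}

Given a simplicial flag, set $d_j=\dim L_j$ and
\[
I_j=\{i\mid g_i\text{ is integral},\ L_{j-1}\subset W_i,\ L_j\not\subset W_i\}.
\]

\begin{lemma}\label{lemma:layers}
We have $|I_1|\leq(4-n_0)\iota t_{d_1}(1)$, and $|I_j|\leq4t_{d_j-d_{j-1}}(1)\,t_{d_{j-1}+1}$ for $j\geq2$. Consequently, for all $j\geq1$,
\begin{equation}\label{eq:weak}
n_0+|I_1|+\dots+|I_j|\leq4(t_{d_1}+\dots+t_{d_j})\leq2t_{d_j+1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $k=d_j-d_{j-1}$. Choose $p_0,\ldots,p_k\in\Box\cap L_j$ such that the $\iota p_a$ map to the vertices of $S_j$, and let $\lambda_a$ be the barycentric coordinates of $0$ in $S_j$. Then $c=\sum\lambda_ap_a$ lies in $\Box\cap L_{j-1}$.

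For $i\in I_j$, take two pieces of $g_i$ which differ on $L_j$. Their difference is a non-zero integral linear form on $L_j/L_{j-1}$. Its values at the $p_a$ lie in $\frac1\iota\ZZ$, and at least two of them are non-zero. By Corollary~\ref{cor:simplex}, it is non-zero at some $p_a$ with $\lambda_a\geq1/(2t_k(1))$. Let $\ell_i$ be that one of the two pieces which is larger at $p_a$. Then $\delta_i\geq\lambda_a/\iota$ in \eqref{eq:defect}, and $\ell_i(c)=g_i(c)$ because $c\in W_i$. For $i\notin I_j$, choose any piece with $\ell_i(c)=g_i(c)$. Now \eqref{eq:defect} gives
\begin{equation}\label{eq:layer}
\Phi(c)\geq\sum_a\lambda_a\Phi(p_a)+\frac{|I_j|}{2\iota t_k(1)}.
\end{equation}
For $j=1$ we have $c=0$ and apply \eqref{eq:origin}. For $j\geq2$ we apply Lemma~\ref{lemma:majorant}(3) to $L_{j-1}$. This proves the bounds on $|I_j|$, and \eqref{eq:weak} follows from \eqref{eq:product} and \eqref{eq:sum}.
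\end{proof}

\subsection{Main Result}
\begin{thm}\label{thm:functions}
A normalized $\iota$-Fano CDP of dimension $d+1$ has at most $4t_d$ functions. The Sylvester CDP attains this bound.
\end{thm}
\begin{proof}
Fix a simplicial flag in $M_\RR$, so that $n=n_0+|I_1|+\dots+|I_m|$.

\begin{case}\label{case:one}
$m=1$.
\end{case}
\noindent Lemma~\ref{lemma:layers} and \eqref{eq:product} give $n\leq n_0+(4-n_0)\iota t_d(1)\leq4t_d$.

\begin{case}\label{case:two}
$m\geq2$ and $d_{m-1}\leq d-2$.
\end{case}
\noindent Here $d\geq3$, so $t_d\geq3t_{d-1}$. Lemma~\ref{lemma:layers} and \eqref{eq:product} give $n\leq2t_{d-1}+\frac83t_d<4t_d$.

\begin{case}\label{case:three}
$m\geq2$ and $L=L_{m-1}$ is a hyperplane.
\end{case}
\noindent By \eqref{eq:weak} we have $n-|I_m|\leq2t_d$, so we may assume that $|I_m|>2t_d$. Write $L=z^\perp$ with $z\in N$ primitive. Choose vertices $p^+,p^-$ of $\Box$ with $\langle p^\pm,z\rangle=\pm a^\pm/\iota$ for positive integers $a^\pm$. Let $c=\lambda^+p^++\lambda^-p^-$ be the point where the segment between them meets $L$, and set $\lambda=\max\{\lambda^+,\lambda^-\}\geq1/2$. We apply \eqref{eq:defect} to this convex combination.

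For $i\in I_m$, distinct pieces of $g_i$ differ by a non-zero integer multiple of $z$. We can thus choose $\ell_i$ to exceed $g_i$ at a point $p^\pm$ of weight $\lambda$, and then $\delta_i\geq\lambda/\iota$. Choosing the other pieces to agree with $g_i$ at $c$, we find that
\[
\Phi(c)\geq\frac{|I_m|}{2\iota}>\frac{t_d}\iota\geq\frac{2t_{d-1}}\iota.
\]
So Lemma~\ref{lemma:majorant}(1) applies at $c$. It holds for every majorant, which leaves us free to choose the pieces with $i\notin I_m$ again.

Let $J$ be the set of $i\notin I_m$ with $g_i$ integral. For $i\in J$, we claim that $W_i$ does not contain both $p^+$ and $p^-$. Otherwise $W_i\not\subset L$, so every element of $I_m$ is counted in \eqref{eq:weak} for a simplicial flag in $W_i$. Such a flag exists by Lemma~\ref{lemma:flag}. As $\dim W_i\leq d-1$, this gives $|I_m|\leq2t_d$, a contradiction.

For $i\in J$ we can therefore choose $\ell_i$ to exceed $g_i$ at $p^+$ or at $p^-$, and then $\delta_i\geq(1-\lambda)/\iota$. For non-integral $g_i$ we choose $\ell_i$ with $\ell_i(0)\leq1/2$. Since $|I_m|>|J|$, we obtain
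\begin{equation}\label{eq:chain}
\frac{n-n_0}{2\iota}\leq\frac{\lambda|I_m|+(1-\lambda)|J|}\iota\leq\sum_i\delta_i\leq\ell(c)\leq\frac{\ell(0)t_d}\iota\leq\frac{(4-n_0)t_d}{2\iota}.
\end{equation}
Hence $n\leq n_0+(4-n_0)t_d\leq4t_d$. The last assertion is Example~\ref{ex:sylvester}.
\end{proof}

\subsection{The Case of Equality}
\begin{thm}\label{thm:unique}
Suppose that $\iota\geq2$ or $d\geq3$. Then every normalized $\iota$-Fano CDP of dimension $d+1$ with $4t_d$ functions is equivalent to the Sylvester CDP.
\end{thm}
\noindent The hypothesis is necessary: for $\iota=1$, there are other CDPs attaining the bound in \cite[\S5]{IMT} when $d=1$, and in \cite[Example 3.10]{IMT} when $d=2$.

\begin{proof}
We keep the notation of the previous proof. If $d=1$, then $\iota\geq2$, and equality in Case~\ref{case:one} forces $n_0=0$. By \eqref{eq:layer} it also forces $\Phi(\pm1/\iota)=0$. Step~\ref{step:last} below then applies with $L=0$ and $p^\pm=\pm1/\iota$. We therefore assume $d\geq2$.

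\begin{step}
Reduce to Case~\ref{case:three} with $|I_m|>2t_d$.
\end{step}
\noindent Equality is impossible in Case~\ref{case:two}. In Case~\ref{case:one} it forces $n_0=0$ and, by \eqref{eq:product}, $\iota=1$. If two pieces of some $g_i$ differed at a vertex of $S_1$ with $\lambda_a>1/(2t_d)$, then \eqref{eq:layer} would be strict, giving $n<4t_d$. Since $3/(2t_d)<1/t_{d-1}$, Corollary~\ref{cor:simplex} shows that there are at least $d-1$ vertices of such weight. Hence all the $W_i$ equal one hyperplane. Appending $M_\RR$ to a simplicial flag in this hyperplane gives a simplicial flag as in Case~\ref{case:three}.

In Case~\ref{case:three}, \eqref{eq:weak} and \eqref{eq:sum} give $n-|I_m|<2t_d$, except possibly when $\iota=1$, $d=m=3$, $n_0+|I_1|=4$, and $|I_2|=8$. In that situation, let $p$ generate $M\cap L_1$. By \eqref{eq:origin} and \eqref{eq:layer} for $j=1$, we have $\Phi(\pm p)=0$, so $\Box\cap L_1=[-p,p]$. For $u$ in the interior of this segment, concavity gives $\Phi(u)\leq2\Phi(0)-\Phi(-u)<4$. Thus $\Phi<4$ on $\Box\cap L_1$, which contradicts \eqref{eq:layer} for $j=2$.

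So $|I_m|>2t_d$. As $t_d>1$, we have $n_0=0$ and equality throughout \eqref{eq:chain}. This gives $\lambda=1/2$, $\Phi(p^\pm)=0$, and $\delta_i=1/(2\iota)$ for all $i$. In particular $a^+=a^-$. For $i\in I_m$ our choice of $\ell_i$ gives $\delta_i\geq a^+/(2\iota)$, so $a^\pm=1$.

\begin{step}
Determine $\Box\cap L$.
\end{step}
\noindent Lemma~\ref{lemma:majorant}(2) provides affine coordinates $x_j=1+\langle\cdot,\rho_j\rangle$, $j<d$, on $L$ in which $\Box\cap L$ is contained in
\[
\Sigma=\Bigl\{x_1,\ldots,x_{d-1}\geq0,\ \sum_h x_h/s_h\leq1/\iota\Bigr\}.
\]
The vertices of $\Sigma$ are $c$ and points $c_j$ with $x_j(c_j)=s_j/\iota$, and $\ell(c_j)=0$. Consider the function
\[
\psi_j=\frac1{s_j}\Bigl(x_j+t_d\sum_h\frac{x_h}{s_h}-\frac{t_d}\iota\Bigr).
\]
By \eqref{eq:sylvester} we have $1+\sum_ht_d/s_h=t_d/\iota=s_1\cdots s_{d-1}$. It follows that $\psi_j$ has integer coefficients and vanishes at the origin of $L$, where all $x_h=1$. Since $\Box\cap L$ is $\iota$-wide, it contains a point with $\psi_j\geq1/\iota$. But $\psi_j\leq x_j/s_j$ on $\Sigma$, so this point is $c_j$. Hence $\Box\cap L=\Sigma$. As $L=W_i$ for $i\in I_m$, the points $c$ and $c_j$ lie in $\frac1\iota M$.

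\begin{step}
Show that $W_i=L$ for all $i$.
\end{step}
\noindent Otherwise some $g_i$ has a piece $\ell_i'$ such that the linear form $w=\ell_i'-\ell_i$ is non-zero on $L$. Since $\ell+w$ is a majorant and $\ell(c_j)=0$, we have $w(c_j)\geq0$ for all $j$. The origin is interior to $\Sigma$, so $w(c)<0$. Thus $\delta_i\geq-w(c)\geq1/\iota$, a contradiction.

\begin{step}\label{step:last}
Identify the lattice and the functions.
\end{step}
\noindent The map $(\rho_1,\ldots,\rho_{d-1}):M\cap L\to\ZZ^{d-1}$ is injective. It sends $-\iota c$ to $(\iota,\ldots,\iota)$ and $\iota(c_j-c)$ to $s_je_j$, so it is surjective by the Chinese remainder theorem. Hence $(\rho_1,\ldots,\rho_{d-1},z)$ identifies $M$ with $\ZZ^d$. The $x_j$ are non-negative at $p^\pm$ and vanish at their midpoint $c$, so $p^\pm=c\pm e_d/\iota$.

Each $g_i$ is now the sum of a linear form and $1-k_i\max\{0,u_d\}$ for an integer $k_i\geq1$. After shearing, the linear form is zero for $i<n$. The function $\Phi$ is affine on each side of $L$, agrees with $\ell$ on $\Box\cap L$, and vanishes at $p^\pm$. It is therefore given by \eqref{eq:example}. This shows that $\sum k_i=4t_d$, so all $k_i=1$, and it determines $g_n$. Finally, $\Box$ is contained in $\Box_d$ and contains its vertices, so $\Box=\Box_d$.
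\end{proof}

\section{Finiteness in Fixed Dimension}\label{sec:finite}
In this section $\Psi$ is a normalized $\iota$-Fano CDP of dimension $d+1$ with $n\geq3$ functions. We bound its base by placing over it a polytope of dimension $d+2$ to which Lemma~\ref{lemma:volume} applies. The construction is modeled on the toric embeddings underlying the anticanonical complex \cite{BHHN}. To keep the dimension independent of $n$, we add most of the functions together, as is done for toric degenerations in \cite{IS17}.

\subsection{Bounding the Base}
Order the functions so that $\mu_1\geq\mu_2\geq\dots\geq\mu_n$. By \eqref{eq:origin}, we have $\mu_3\leq2$ and $\mu_i=1$ for $i\geq4$. If $\mu_3=2$, then also $\mu_2\leq3$.

\begin{lemma}\label{lemma:height}
The maximum of $\Phi$ is at least $1/(6\iota(d+1))$.
\end{lemma}
\begin{proof}
Suppose that $\mu_3=2$. Let $c$ be the barycenter of $d+1$ affinely independent vertices of a region of linearity of $g_1$. By (F1), $\iota(d+1)\,(c,g_1(c))$ is a lattice point. All pieces of the other functions have $\mu\in\{1,2,3\}$, so $6\iota(d+1)\Phi(c)$ is an integer. It is positive because $c\in\Box^\circ$.

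Suppose that $\mu_3=1$. By Steinitz's theorem, there is a set of at most $2d$ vertices of $\Box$ whose convex hull has $0$ in its interior. Let $c$ be their barycenter, and choose pieces with $\ell_i(c)=g_i(c)$. If $\ell_3=g_3$ at all these vertices, then by concavity $\ell_3=g_3$ near $0$. This is impossible, as $g_3$ is integral and not affine. So \eqref{eq:defect} gives $\Phi(c)\geq\delta_3\geq1/(2d\iota)$.
\end{proof}

Set $\phi=\sum_{i\geq3}(g_i-1)$, so that $\Phi=g_1+g_2+\phi$, and define
\[
P=\{(u,a,b)\in\Box\times\RR^2\mid a\geq-g_1(u),\ b\geq-g_2(u),\ a+b\leq\phi(u)\}.
\]
The fiber of $P$ over $u\in\Box$ is a triangle of area $\Phi(u)^2/2$. The function $\phi$ is the minimum, over all choices of pieces, of the affine functions
\begin{equation}\label{eq:phi}
\sum_{i\geq3}(\ell_i-1)=\langle\cdot,w\rangle-\kappa,\qquad\text{where }w\in\tfrac12N,\ \kappa\in\{0,\tfrac12\}.
\end{equation}
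Let $A\subset N\times\ZZ^2$ consist of the vectors
\begin{itemize}
\item $(\rho,0,0)$ for $\rho\in R$;
\item $(v,\mu,0)$ for the pieces of $g_1$, and $(v,0,\mu)$ for the pieces of $g_2$;
\item $(2w,-2,-2)$ for the functions \eqref{eq:phi}.
\end{itemize}
Let $B=\{x\in M_\RR\times\RR^2\mid\langle x,\nu\rangle\geq-1\text{ for all }\nu\in A\}$.

\begin{prop}\label{prop:wide}
The set $B$ is a $2\iota$-wide polytope containing $P$, and $B^*=\conv(A)$.
\end{prop}
\begin{proof}
Consider the inequalities $\langle x,\nu\rangle\geq-1$ for the vectors in the first two items, and $\langle x,\nu\rangle\geq2\kappa$ for those in the third. They imply $\ell(u)\geq0$ for every majorant $\ell$, so by \eqref{eq:base} they cut out $P$. Hence $B$ contains $P$ and has the same recession cone. It follows that $B$ is bounded and that $B^*=\conv(A)$.

Let $\xi=(y,k_1,k_2)$ be a lattice point of $\theta B^*$, with $0<\theta<1/(2\iota)$. We must show that $\xi=0$. The description of $A$ gives $k_1,k_2\geq-2\theta>-1$, so $k_1,k_2\geq0$. The rest of the argument is symmetric in $g_1$ and $g_2$, so assume that $k_1\geq k_2$.

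For $u\in\Box$, the point $(u,-g_1(u),g_1(u)+\phi(u))$ lies in $P$. Evaluating $\xi$ there, we see that for each function \eqref{eq:phi},
\[
\psi(u):=\langle u,y+k_2w\rangle-k_2\kappa-(k_1-k_2)g_1(u)\geq-\theta>-\frac1{2\iota}.
\]
By (F1), $\psi$ takes values in $\frac1{2\iota}\ZZ$ at the vertices of the regions of linearity of $g_1$. These values are thus non-negative, and so $\psi\geq0$ on $\Box$.

Since $g_1(0)>0$, the inequality $\psi(0)\geq0$ forces $k_1=k_2$ and $k_2\kappa=0$. Then $\psi$ is linear and non-negative near $0$, so $y+k_2w=0$. If $k_2>0$, all the functions \eqref{eq:phi} coincide and have $\kappa=0$. Then $g_3$ has a single piece and is integral, which is excluded since $\Psi$ is normalized. Hence $k_2=0$ and $\xi=0$.
\end{proof}

\begin{thm}\label{thm:volume}
The base of a non-toric $\iota$-Fano CDP of dimension $d+1$ satisfies
\[
d!\vol(\iota\Box)\leq V=(2\iota+1)^{2^{d+3}}.
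\]
\end{thm}
\begin{proof}
Let $H=\max\Phi$. By concavity, for $0\leq\tau\leq1$ the set $\{\Phi\geq\tau H\}$ contains a translate of $(1-\tau)\Box$. Therefore
\[
\vol(P)=\frac12\int_\Box\Phi^2\geq H^2\vol(\Box)\int_0^1\tau(1-\tau)^d\,d\tau=\frac{H^2\vol(\Box)}{(d+1)(d+2)}.
\]
Set $m=d+2$. Combining this with Lemma~\ref{lemma:height}, Proposition~\ref{prop:wide}, and Lemma~\ref{lemma:volume} gives
\[
d!\vol(\iota\Box)\leq C_m\prod_{k=1}^mt_k(2\iota),\qquad C_m=36(m-1)^2\,m!\Bigl(\frac{m+1}2\Bigr)^m.
\]
Since $t_k(q)+1\leq(q+1)^{2^{k-1}}$, the product is at most $(2\iota+1)^{2^m-1}$. Moreover $C_3=6912<3^9$, and $C_{m+1}/C_m\leq4(m+2)^2\leq3^{2^m}$ for $m\geq3$. Hence $C_m\leq3^{2^m+1}$, and the theorem follows.
\end{proof}

\subsection{Counting Equivalence Classes}
\begin{thm}\label{thm:count}
The number of equivalence classes of non-toric $\iota$-Fano CDPs of dimension $d+1$ is at least $2^{\sqrt{t_d}}$ and at most $2^{V^2}$.
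\end{thm}
\begin{proof}
\setcounter{step}{0}
Note that $V\geq3^{16}$, and that $d$, $\iota$, and $4t_d$ are all at most $V^{1/4}$. By Theorem~\ref{thm:functions}, each class has a representative with $3\leq n\leq V^{1/4}$.

\begin{step}
Count the bases.
\end{step}
\noindent Consider a $d$-dimensional lattice polytope of volume at most $V/d!$. By Blichfeldt's theorem (see \cite[\S3]{AKN}), it has at most $V+d\leq2V$ lattice points. By \cite[Theorem 2]{LZ}, it is unimodularly equivalent to a polytope inside a lattice cube of side $dV$. Since $0\in\Box$, Theorem~\ref{thm:volume} lets us assume that $M=\ZZ^d$ and $\iota\Box\subset[-dV,dV]^d$. This leaves at most $(2dV+1)^{2dV}\leq V^{4dV}$ possible bases.

\begin{step}
Bound the values of the functions.
\end{step}
\noindent We make the shearing argument of \cite[Theorem 4.1]{IMT} quantitative. Shear so that each $g_i$ with $i<n$ has a piece with slope in $[0,1)^d$. Then $g_i\leq1+d^2V\leq2d^2V$ for $i<n$. Since $\sum g_i\geq n-2\geq0$, we get $g_n\geq-2nd^2V$.

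Let $u\in\Box\cap\frac1\iota M$. Write $-u$ as a non-negative combination of $d$ linearly independent vertices of $\Box$. By Cramer's rule the coefficients are at most $V$, so $-u/(dV)\in\Box$. Concavity and $g_n(0)\leq1$ now give
\[
g_n(u)\leq1+dV+2nd^3V^2\leq4nd^3V^2.
\]
Using $\sum g_i\geq0$ again, we obtain $|\iota g_i(u)|\leq4\iota n^2d^3V^2\leq V^4$ for all $i$.

\begin{step}
Deduce the upper bound.
\end{step}
\noindent Each $g_i$ is determined by the vertices of its graph. Over each of the at most $2V$ points of $\Box\cap\frac1\iota M$ there is either no vertex, or a vertex at one of at most $2V^4+1$ heights. So there are at most $V^{10V}$ choices for each function. Taking into account the choices of $n$ and $\Box$, the number of classes is at most
\[
V^{1/4}\cdot V^{4dV}\cdot V^{10V^{5/4}}\leq V^{15V^{5/4}}\leq2^{V^2}.
\]

\begin{step}
Prove the lower bound.
\end{step}
\noindent By Example~\ref{ex:sylvester}, there are at least as many classes as partitions of $4t_d$ into three or more parts. Let $k=\lceil\sqrt{t_d}\rceil$. Then
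\[
2+3+\dots+(k+1)=\frac{k(k+3)}2\leq4(k-1)^2+2\leq4t_d-2.
\]
Hence each of the $2^k$ subsets of $\{2,\ldots,k+1\}$ can be completed by parts equal to $1$ to such a partition, and these partitions are distinct.
\end{proof}

All the classes in the last step have the same base $\Box_d$. So triply exponential growth already occurs in the fixed base theorem of \cite{IMT}.

\end{document}
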